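\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\theenumi}{\roman{enumi}}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\intro}{\par\medskip}
\newcommand{\pf}{\par\smallskip\emph{Proof.}\enspace}
\newcommand{\cat}[1]{\boldsymbol{#1}}
\newcommand{\RelnCat}{\mathbf{Rel}^{n}\mathbf{Cat}}
\newcommand{\snS}{\mathrm{s}^{n}\cat S}
\newcommand{\Rk}{\mathbf{Rk}}
\newcommand{\Ry}{\mathbf{Ry}}

\begin{document}

\title[A short proof of the Barwick--Kan theorem]
{$n$-relative categories: A short proof of the Barwick--Kan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Barwick and Kan that, for
  every $n \ge 1$, the nerve functor from \emph{$n$-relative
  categories} to \emph{$n$-simplicial spaces} is a homotopy
  equivalence, for the Reedy as well as for the Rezk equivalences.
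  Two explicit natural transformations take the place of the left
  adjoint, the colimit decompositions and the model category arguments
  of the original proof.
\end{abstract}

\maketitle

%--------------------------------------------------------------------
\section{Background and motivation}

The purpose of this section is
\begin{itemize}
\item to recall a theorem and the work that surrounds it, and
\item to say in what respect the proof given here is simpler.
\end{itemize}

\intro
Our subject is
\subsection{The theorem of Barwick and Kan}
\label{sec:BK}

Iterating Rezk's construction of complete Segal spaces \cite{R} gives
a left Bousfield localization of the Reedy structure on the category
$\snS$ of $n$-simplicial spaces.  Its weak equivalences are called
\emph{Rezk equivalences}, and it models the homotopy theory of
$n$-fold homotopy theories \cite[1.1]{BK2}.

Having treated the case $n=1$ by means of subdivisions in \cite{BK1},
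Barwick and Kan introduced in \cite{BK2} a category $\RelnCat$ of
$n$-relative categories and a nerve functor
$N\colon \RelnCat \to \snS$.  They proved that $N$ has a homotopy
inverse $M$, which sends $X$ to its \emph{$n$-relative category of
multisimplices}.  Their proof compares $NMX$ with $X$ by way of $NKX$,
where $K$ is the left adjoint of $N$.  It requires
\begin{enumerate}
\item a study of $K$, including the invertibility of the counit and
  the behavior of the unit on standard multisimplices
  \cite[4.3--4.6]{BK2},
\item colimit formulas for $MX$ and $NMX$, a Reedy structure on the
  category of multisimplices, and the homotopy invariance of colimits
  of Reedy cofibrant diagrams over it \cite[5.4--5.9, 6.2]{BK2}, and
\item a division functor on $\RelnCat$ and a further colimit
  preserving functor, which handle the standard multisimplices
  \cite[6.3--6.8]{BK2}.
\end{enumerate}

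\intro
The theorem belongs to a family of
\subsection{Results on last vertex maps}

The prototype is the classical fact that the last vertex map
$B\Delta(Y) \to Y$, from the nerve of the category of simplices of a
simplicial set $Y$, is a weak equivalence \cite{La},
\cite[\S1.6]{W}.  Fiore and Paoli \cite{FP} proved an analogue for
$n$-fold categories and diagonal weak equivalences.  Joyal's
delocalization theorem, proved by Stevenson \cite{S}, says that the
same map is a localization.

Delocalization, together with Mazel-Gee's theorem on the Rezk nerve
\cite{MG} (see \cite{AC} for a short proof), gives another route to
the fact that relative categories model $\infty$-categories.  An
operadic version is in \cite{ACP}.  That route rests on the theory of
$\infty$-categories and concerns only $n=1$ and the Rezk equivalences.
For general $n$ we know of no proof other than the original one.

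\intro
This brings us to
\subsection{The present paper}

We use the definitions of \cite{BK2}, but none of its results and
nothing from the list in \ref{sec:BK}.  The new observation is that
$NMX$ has a subobject $DX$ which maps directly to $X$, and that, for
\emph{arbitrary} $X$, each level of $NMX$ and of $DX$ deforms onto the
category of simplices of the corresponding level of $X$.

Several ingredients are borrowed.  The functor $M$ is that of Barwick
and Kan, and our final two out of three argument is modeled on
\cite[5.9]{BK2}.  Initial segments (\ref{sec:adm}) are the usual tool
for treating a \emph{standard} simplex, as in \cite[6.7]{BK2} and
\cite[Tag 02QT]{Ke}.  Examining a Rezk nerve one level at a time is
also a known technique; see for instance \cite[Appendix B]{CC}.

%--------------------------------------------------------------------
\section{An overview}

\subsection{Summary}

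The rest of the paper is arranged as follows.
\begin{itemize}
\item In \S\ref{sec:defs} we define the functors $N$ and $M$, and in
  \S\ref{sec:lv} the maps that compare their composites with the
  identities.
\item In \S\ref{sec:main} we deduce the main result from one
  proposition, which is proved in \S\ref{sec:proof}.
\item An appendix (\S\ref{sec:app}) recalls the short proof of the
  classical last vertex theorem.
\end{itemize}

\intro
What we prove is
\subsection{The main result}

A functor between categories with weak equivalences is
\textbf{relative} if it preserves them.  A relative functor $F$ is a
\textbf{homotopy equivalence} if there is a relative functor $G$ such
that finite zigzags of natural weak equivalences join $FG$ and $GF$ to
the identities.  Write $\Rk$ and $\Ry$ for the Rezk and the Reedy
equivalences in $\snS$, and also for their preimages under $N$.  Let
$n \ge 1$.

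\begin{thmA}
  $N\colon (\RelnCat,\Rk) \to (\snS,\Rk)$ is a homotopy equivalence.
\end{thmA}

\begin{thmB}
  $N\colon (\RelnCat,\Ry) \to (\snS,\Ry)$ is a homotopy equivalence.
\end{thmB}

\subsection{The proof}

We write down natural maps
\[
  X \xleftarrow{\ \lambda\ } DX \xrightarrow{\ \iota\ } NMX
  \qquad\text{and}\qquad
  MN\cat C \xrightarrow{\ \varepsilon\ } \cat C
\]
such that $N\varepsilon\circ\iota = \lambda$ when $X = N\cat C$.  It
is then enough to show that $\iota$ and $\lambda$ are Reedy
equivalences, and a single deformation (\ref{sec:deform}) serves for
both.

Outside the appendix, we need from homotopy theory only the two out of
three property and the fact that a natural transformation induces a
homotopy between nerves.

%--------------------------------------------------------------------
\section{$n$-Relative categories}
\label{sec:defs}

Here we
\begin{itemize}
\item restate the definitions of \cite{BK2} in a convenient notation,
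  and
\item check that $M$ takes its values in $\RelnCat$.
\end{itemize}

\subsection{Boxes and $n$-simplicial spaces}

Let $\Delta$ be the category of the posets $[p] = \{0<\dots<p\}$, and
let $B$ denote the ordinary nerve of a category.  We regard the
objects of $\Delta^{k}$ as \textbf{boxes}
$P = [p_{1}]\times\dots\times[p_{k}]$ and its maps as \textbf{product
maps} $f = f_{1}\times\dots\times f_{k}$.  The greatest element of any
box is written $\top$, and $f$ is \textbf{final} if $f\top = \top$.
An inequality $a \le b$ in a box is an \textbf{$i$-step} if
$a_{j} = b_{j}$ for all $j \ne i$.  Product maps carry $i$-steps to
$i$-steps.

An \textbf{$n$-simplicial space} is a presheaf of sets $X$ on
$\Delta^{n+1}$.  In this case we number the coordinates $0,\dots,n$,
with $0$ the space direction.  The \textbf{level} of $X$ at a box
$L \in \Delta^{n}$ is the simplicial set
\[
  X_{L}\colon [q] \longmapsto X([q]\times L).
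\]
The \textbf{Reedy equivalences} are the maps which are weak
equivalences on all levels.

\subsection{$n$-Relative categories and their nerves}
\label{sec:nrel}

An \textbf{$n$-relative category} $\cat C$ \cite[3.3]{BK2} is a
category $a\cat C$ with subcategories
$w\cat C \subset v_{i}\cat C \subset a\cat C$ ($1 \le i \le n$), all
containing every object, such that
\begin{enumerate}
\item the maps of the $v_{i}\cat C$ generate $a\cat C$, and
\item all relations among these generators follow from the commutative
  squares $y_{2}x_{1} = x_{2}y_{1}$ with $x_{1},x_{2} \in v_{i}\cat C$
  and $y_{1},y_{2} \in v_{j}\cat C$, where $i=j$ is allowed.
\end{enumerate}
We put $v_{0}\cat C = w\cat C$.  The category $\RelnCat$ consists of
the small $n$-relative categories and the functors which preserve
$v_{0},\dots,v_{n}$.

The \textbf{nerve} of $\cat C$ is the $n$-simplicial space
\[
  N\cat C(P) = \{\text{functors } P \to a\cat C \text{ carrying
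  $i$-steps into } v_{i}\cat C \text{ for } 0 \le i \le n\}.
\]
This is \cite[4.1(i)]{BK2} with \cite[3.6(iv)]{BK2} spelled out.  Its
levels are
\[
  (N\cat C)_{L} = B(\cat C^{L}),
\]
where $\cat C^{L}$ has as objects the functors $L \to a\cat C$
carrying $i$-steps into $v_{i}\cat C$ for $1 \le i \le n$, and as maps
the natural transformations with components in $w\cat C$.

\intro
In the other direction we have
\subsection{The $n$-relative category of multisimplices}
\label{sec:M}

For $X \in \snS$ let $aMX$ be the category of elements of $X$.  Its
objects are the pairs $(P,x)$ with $x \in X(P)$, and its maps
$(P,x) \to (P',x')$ are the product maps $f\colon P \to P'$ with
$f^{*}x' = x$.  For $0 \le i \le n$ we declare that
\[
  f \in v_{i}MX \quad\Longleftrightarrow\quad
  f_{j} \text{ is final for all } j \notin \{0,i\}.
\]
This is natural in $X$.  It is the functor $\Delta_{\mathrm{rel}}$ of
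\cite[5.6]{BK2}, except that there the condition for $v_{i}$ is
printed for the component $f_{i}$.  We take that to be a misprint,
since for $n=1$ it would give $v_{1} = w \ne a$.

\subsection{Proposition}

\emph{$MX$ is an $n$-relative category.}

\pf
Say that a map $f$ has \emph{type $i$} if $f_{j} = 1$ for all
$j \ne i$.  Such a map lies in $v_{i}MX$, and for $i=0$ it lies in all
of these subcategories.  Factorizations of the underlying product map
lift uniquely to $aMX$.  So every map is uniquely a composite
$f = f^{(n)}\cdots f^{(0)}$ with $f^{(i)}$ of type $i$, which gives
\ref{sec:nrel}(i).

If $f \in v_{i}MX$, then so are its factors.  Its factorization is
therefore a consequence of commutative triangles in $v_{i}MX$, and
these are squares as in \ref{sec:nrel}(ii) with an identity as one
side.  Thus every word in the generators can be rewritten as a word
whose letters each have a type.  In such a word, a square interchanges
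the types of two adjacent letters, and a triangle merges two adjacent
letters of the same type.  This reduces the word to the above
factorization of its composite, which gives \ref{sec:nrel}(ii).
\qed

%--------------------------------------------------------------------
\section{The last vertex maps}
\label{sec:lv}

The aim of this section is
\begin{itemize}
\item to establish a universal property of initial segments, and
\item to construct the maps $\iota$, $\lambda$ and $\varepsilon$.
\end{itemize}

\intro
Everything is phrased in terms of
\subsection{Admissible functors}
\label{sec:adm}

Let $P \in \Delta^{k}$.  A functor $s\colon P \to \Delta^{k}$ is
\textbf{admissible} if its component $s_{j}\colon P \to \Delta$
carries $i$-steps to final maps whenever $i \ne j$.  An example is the
functor $c$ of \textbf{initial segments}, which sends $b$ to the box
\[
  c(b) = [b_{1}]\times\dots\times[b_{k}] = \{a \in P : a \le b\}
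\]
and sends inequalities to inclusions.

\subsection{Proposition}
\label{sec:init}

\emph{For every admissible $s$ there is exactly one natural
transformation $e^{s}\colon c \to s$ with final components.  It is
given by}
\[
  e^{s}_{b}(a) = s(a \le b)(\top) \qquad (a \le b).
\]

\pf
As $a$ is the greatest element of $c(a)$, finality and naturality
force the formula.  Conversely, the formula is natural in $b$ and
preserves greatest elements, so it remains to see that $e^{s}_{b}$ is
a product map.  For $a \le a' \le b$, applying $s(a' \le b)$ to the
inequality $s(a \le a')(\top) \le \top$ gives
$e^{s}_{b}(a) \le e^{s}_{b}(a')$.  If $a \le a'$ is an $i$-step, then
the first inequality is an $i$-step by admissibility, and hence so is
the second.  So $e^{s}_{b}$ is monotone and its $j$-th coordinate
depends only on $a_{j}$.
\qed

\intro
With this we can define
\subsection{The maps $\iota$ and $\lambda$}
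\label{sec:lambda}

Since a box $P \in \Delta^{n+1}$ has a greatest element, a functor
$P \to aMX$ is the same as a pair $(s,x)$ with
$s\colon P \to \Delta^{n+1}$ and $x \in X(s\top)$.  Its value at $b$
is $(sb,\, s(b \le \top)^{*}x)$.  By \ref{sec:M} it belongs to
$NMX(P)$ iff $s_{j}$ carries $i$-steps to final maps whenever
$j \notin \{0,i\}$.  Admissibility asks the same for $j=0$,
$i \ge 1$ as well.  So the pairs with $s$ admissible form a subobject
\[
  \iota\colon DX \hookrightarrow NMX .
\]
On it we define
\[
  \lambda\colon DX \longrightarrow X, \qquad
  \lambda(s,x) = (e^{s}_{\top})^{*}x \in X(P).
\]
For a product map $g\colon P' \to P$ one has
\[
  g^{*}(s,x) = (sg,\, s(g\top \le \top)^{*}x)
  \qquad\text{and}\qquad
  s(g\top \le \top)\circ e^{sg}_{\top} = e^{s}_{\top}\circ g ,
\]
the latter by the formula in \ref{sec:init}.  Hence
$\lambda g^{*} = g^{*}\lambda$, i.e.\ $\lambda$ is a map in $\snS$.
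Both $\iota$ and $\lambda$ are natural in $X$.

\subsection{The map $\varepsilon$}

An object of $MN\cat C$ is a box $P$ with a functor
$x\colon P \to a\cat C$ in $N\cat C(P)$.  We define a functor
$\varepsilon\colon MN\cat C \to \cat C$, natural in $\cat C$, by
\[
  \varepsilon(P,x) = x(\top)
  \qquad\text{and}\qquad
  \varepsilon\bigl(f\colon (P,x) \to (P',x')\bigr)
    = x'(f\top \le \top).
\]
If $f \in v_{i}MN\cat C$, then $f\top \le \top$ is a composite of a
$0$-step and an $i$-step, so $\varepsilon f \in v_{i}\cat C$.  Thus
$\varepsilon$ is a map in $\RelnCat$.

\subsection{Proposition}
\label{sec:tri}

\emph{For every $\cat C \in \RelnCat$,}
\[
  N\varepsilon\circ\iota = \lambda\colon DN\cat C \longrightarrow N\cat C .
\]

\pf
Let $(s,x) \in DN\cat C(P)$.  Its image under $N\varepsilon\circ\iota$
sends $a \le b$ to the value of the functor $x\circ s(b \le \top)$ on
the inequality $s(a \le b)(\top) \le \top$.  That value is
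$x\bigl(e^{s}_{\top}(a) \le e^{s}_{\top}(b)\bigr)$.  So the image is
$x\circ e^{s}_{\top} = \lambda(s,x)$.
\qed

%--------------------------------------------------------------------
\section{The main result}
\label{sec:main}

This section contains
\begin{itemize}
\item a statement which includes Theorems A and B, and
\item its proof, apart from a proposition left for \S\ref{sec:proof}.
\end{itemize}

\subsection{Theorem}
\label{sec:thm}

\emph{Let $\cat W$ be a class of maps in $\snS$ which contains the
Reedy equivalences and has the two out of three property.  Then}
\[
  N\colon (\RelnCat, N^{-1}\cat W) \longrightarrow (\snS, \cat W)
\]
\emph{is a homotopy equivalence, with homotopy inverse $M$.}

\intro
Theorem B is the case $\cat W = \Ry$.  Theorem A is the case
$\cat W = \Rk$, which qualifies because it is the class of weak
equivalences of a left Bousfield localization of the Reedy structure.
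The proof depends on
\subsection{Proposition}
\label{sec:key}

\emph{For every $X \in \snS$, the maps $\iota\colon DX \to NMX$ and
$\lambda\colon DX \to X$ are Reedy equivalences.}

\intro
Granting this, we can give
\subsection{A proof of theorem \ref{sec:thm}}

By \ref{sec:key} and two out of three, if $f \in \cat W$ then $Df$ and
$NMf$ lie in $\cat W$.  So $M$ and $D$ are relative functors, and
\[
  1 \xleftarrow{\ \lambda\ } D \xrightarrow{\ \iota\ } NM
\]
is a zigzag of natural weak equivalences.  By \ref{sec:tri},
\ref{sec:key} and two out of three, $N\varepsilon$ is a Reedy
equivalence for every $\cat C$.  So $\varepsilon\colon MN \to 1$ is a
natural weak equivalence as well.
\qed

%--------------------------------------------------------------------
\section{A proof of proposition \ref{sec:key}}
\label{sec:proof}

Fix $X \in \snS$ and $L \in \Delta^{n}$.  We have to show that
$\iota_{L}$ and $\lambda_{L}$ are weak equivalences, and first
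describe
\subsection{The levels of $NMX$ and $DX$}

By \ref{sec:nrel}, $(NMX)_{L} = B\cat E$ with $\cat E = (MX)^{L}$.
Separating the coordinate $0$ from the others, we see that $\cat E$
has
\begin{enumerate}
\item as objects the triples $(m,s,x)$, where $m\colon L \to \Delta$
  is any functor, $s\colon L \to \Delta^{n}$ is an admissible functor,
  and $x \in X(m\top\times s\top)$, and
\item as maps $(m,s,x) \to (m',s',x')$ the pairs $(\mu,\phi)$ of
  natural transformations $\mu\colon m \to m'$ and
  $\phi\colon s \to s'$ such that $\phi$ has final components and
  $(\mu_{\top}\times\phi_{\top})^{*}x' = x$.
\end{enumerate}
The extra condition that defines $DX$ concerns only the $i$-steps of
$[q]\times L$ with $i \ge 1$, and each of these lies in one copy of
$L$.  Hence $(DX)_{L} = B\cat D$, where $\cat D \subset \cat E$ is the
full subcategory of the triples in which $m$ carries all maps to final
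maps.  In particular $\cat D$ contains every triple with $m$ constant.

\intro
The heart of the proof is
\subsection{A deformation}
\label{sec:deform}

Let $\Delta(X_{L})$ be the category of simplices of $X_{L}$, whose
objects are the pairs $([q],y)$ with $y \in X([q]\times L)$.  We write
an object of $\Delta$ also for the constant functor on $L$ with that
value.  Define
\begin{align*}
  u&\colon \Delta(X_{L}) \longrightarrow \cat D \subset \cat E, &
  u([q],y) &= ([q],c,y), & u(\alpha) &= (\alpha,1),\\
  t&\colon \cat E \longrightarrow \Delta(X_{L}), &
  t(m,s,x) &= \bigl(m\top,\,(1\times e^{s}_{\top})^{*}x\bigr), &
  t(\mu,\phi) &= \mu_{\top}.
\end{align*}
The uniqueness in \ref{sec:init} gives $\phi e^{s} = e^{s'}$ for every
map $(\mu,\phi)$ of $\cat E$, and it gives $e^{c} = 1$.  The first
equation shows that $t$ is a functor, and the second that $tu = 1$.

For the other composite, consider the maps in $\cat E$
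\[
  (m,s,x)
  \xrightarrow{\ (m(-\,\le\top),\;1)\ }
  (m\top,s,x)
  \xleftarrow{\ (1,\;e^{s})\ }
  ut(m,s,x),
\]
where the middle term is made a functor by
$(\mu,\phi) \mapsto (\mu_{\top},\phi)$.  The left map is natural in
$(m,s,x)$ because $\mu$ is a natural transformation, and the right map
is natural because $\phi e^{s} = e^{s'}$.  The middle and right terms
always lie in $\cat D$, so the zigzag also restricts to $\cat D$.
Consequently
\begin{itemize}
\item[$*$] \emph{$Bu$ is a weak equivalence, both as a map
  $B\Delta(X_{L}) \to B\cat E$ and as a map
  $B\Delta(X_{L}) \to B\cat D$.}
\end{itemize}

\intro
From here it is a short step to
\subsection{The end of the proof}

By \ref{sec:deform} and two out of three, the inclusion
$\iota_{L}\colon B\cat D \to B\cat E$ is a weak equivalence.

A $q$-simplex of $B\Delta(X_{L})$ is a pair $(r,y)$ with
$r\colon [q] \to \Delta$ and $y \in X(r\top\times L)$.  The map $Bu$
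sends it to $(r\times c,\,y) \in DX([q]\times L)$.  As
$e^{r\times c}_{\top} = e^{r}_{\top}\times 1$, the composite
\[
  \lambda_{L}\circ Bu\colon B\Delta(X_{L}) \longrightarrow X_{L},
  \qquad (r,y) \longmapsto (e^{r}_{\top}\times 1)^{*}y ,
\]
is the classical last vertex map of the simplicial set $X_{L}$.  That
map is a weak equivalence (\ref{sec:classical}), and hence so is
$\lambda_{L}$.
\qed

%--------------------------------------------------------------------
\section{Appendix}
\label{sec:app}

For completeness we include the usual proof of the classical result
just used.  It relies on two standard properties of weak equivalences
of simplicial sets \cite{GJ}.
\begin{enumerate}
\item They are closed under coproducts and under unions of increasing
  sequences of subobjects.
\item (The gluing lemma.)  An objectwise weak equivalence between two
  diagrams of the form $Y_{1} \hookleftarrow Y_{0} \to Y_{2}$, with
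  monomorphisms on the left, induces a weak equivalence of pushouts.
\end{enumerate}

\subsection{Proposition}
\label{sec:classical}

\emph{For every simplicial set $Y$, the last vertex map}
\[
  B\Delta(Y) \longrightarrow Y, \qquad
  (r,y) \longmapsto (e^{r}_{\top})^{*}y ,
\]
\emph{is a weak equivalence.}

\pf
The set of $q$-simplices of $B\Delta(Y)$ is
$\coprod_{r\colon [q] \to \Delta} Y(r\top)$, so the functor
$B\Delta(-)$ preserves colimits and monomorphisms.  If $Y$ is a
standard simplex, then $\Delta(Y)$ has a terminal object and both
sides are contractible.  If $Y$ has dimension $d$, it is obtained from
its $(d-1)$-skeleton by attaching standard $d$-simplices along their
boundaries.  So (i), (ii) and induction on $d$, starting from the
empty simplicial set, settle the finite dimensional case.  The general
case follows from (i), since $Y$ is the union of its skeleta.
\qed

%--------------------------------------------------------------------
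\end{document}
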